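\documentclass[12pt]{amsart}

\usepackage{amssymb}

\title{The equivalence problem for cyclic coverings of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\lcm}{{\rm lcm}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\begin{abstract}
A complex curve of genus at least two is a cyclic covering of the projective line of degree $n$ in at most four inequivalent ways, and in at most three if $n$ is odd. We prove these bounds, show that they are attained for every composite $n$, and describe how any two inequivalent coverings are related.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth projective curve over $\mathbb{C}$, of genus $g(X)$. A subgroup $A \subset \Aut(X)$ is called {\it $n$-gonal} if it is cyclic of order $n$ and $X/A \cong \PP$. Such groups arise from the equations $y^n=f(x)$ of $X$. Two of them are conjugate exactly when the two coverings of $\PP$ are equivalent, that is, differ by automorphisms of $X$ and $\PP$. Our first result counts the equivalence classes.

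\begin{theorem} \label{count}
If $g(X) \ge 2$, then $\Aut(X)$ contains at most four conjugacy classes of $n$-gonal groups, and at most three if $n$ is odd. For every composite $n$, the bound is attained.
\end{theorem}

The second result says where inequivalent coverings come from. We write $B^\theta=\theta^{-1}B\theta$.

\begin{theorem} \label{pairs}
Let $\Gamma \subset \Aut(X)$ be a finite group, and let $A, B \subset \Gamma$ be $n$-gonal groups which are not conjugate in $\Gamma$. Choose $B$ in its class so that $Z=A \cap B$ is maximal under inclusion. Put $m=n/|Z|$, $h=m/2$ and $Y=X/Z$, and let $\zeta$ be a primitive $m$-th root of unity.

After replacing $B$ by a conjugate containing $Z$, and possibly interchanging $A$ and $B$, the triple $(Y, A/Z, B/Z)$ is of one of the following types. Except in type {\rm (V)}, $A/Z=\langle a \rangle$ and $B/Z=\langle b \rangle$.
\begin{itemize}
\item[(0)] $g(Y) \le 1$, $m \in \{2, 3, 4\}$, and $\langle a, b \rangle$ has prime power order.
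\item[(I)] $m \ge 3$, $Y: x^m+y^m+\lambda x^my^m=1$ with $\lambda \ne -1$, $a=(x, \zeta y)$, $b=(\zeta x, y)$.
\item[(II)] $m \ge 4$ is even, $Y: y^m=\frac{x^h-1}{x^h+1}$, $a=(x, \zeta y)$, $b=(\zeta x, 1/y)$.
\item[(III)] $m \ge 6$ is even, $Y: y^h=\frac{x^h-1}{x^h+1}$, $a=(1/x, \zeta y)$, $b=(\zeta x, 1/y)$.
\item[(IV)] $m \ge 6$ is even, $Y: y^h=x^m-1$, $a=(1/x, \zeta y/x^2)$, $b=(\zeta x, y)$.
\item[(V)] $h \ge 3$ is an odd integer, $Y, a, b$ are as in {\rm (IV)}, $A/Z=\langle a^2, ab \rangle$ and $B/Z=\langle b \rangle$.
\item[(VI)] $m=6$, $Y$ is the curve $y^3=x^3-1$, $z^3=x^3+1$ of genus $10$, $a=(1/x, -\omega y/x, z/x)$ and $b=(-\omega x, -z, -y)$, where $\omega=e^{2\pi i/3}$.
\item[(VII)] One of the three triples of Examples \ref{ex double} and \ref{ex nine}, for which $(m, g(Y))$ is $(4, 5)$, $(8, 17)$ or $(8, 9)$.
\end{itemize}
Every type occurs with $g(X) \ge 2$ and $\Gamma=\Aut(X)$.
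\end{theorem}

The {\it equivalence problem} asks whether isomorphic curves of the form $y^n=f(x)$ must come from equivalent coverings (\cite{namba}; see \cite{mizuta-namba} for general Galois coverings). For prime $n$ the answer is affirmative, by a theorem of Gonz\'alez-Diez \cite{gonzalez} (see also \cite{gromadzki}). This is the case $Z=1$, type (I), of Theorem \ref{pairs}, since $(x, y) \mapsto (y, x)$ then interchanges the two groups. The curves of type (I) also appear in Wootton's classification of non-normal $p$-gonal groups \cite{wootton}.

For composite $n$ the answer is negative. Gonz\'alez-Diez and Hidalgo \cite{gonzalez-hidalgo} found cyclic groups of order eight which are conjugate topologically but not conformally, and Carvacho \cite{carvacho} did so for all orders $2^j$ with $j \ge 3$. Hidalgo, Quispe and Shaska \cite{hqs} treated the case where both groups are central in $\Aut(X)$. Theorems \ref{count} and \ref{pairs} settle the problem for all $n$, with no assumption on the genus, the ramification or normality.

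We restrict the signature of the group generated by the two Galois groups by means of the Hurwitz formula, a technique used for Galois points of plane curves in \cite{fukasawa}. The estimate that makes the list finite is Lemma \ref{inequality}.

\section{Preliminaries}

We use the following forms of the Riemann existence theorem, the Hurwitz formula and the Castelnuovo--Severi inequality.

\begin{fact} \label{existence}
Let $G \subset \Aut(X)$ be finite with $X/G \cong \PP$, and let $t_1, \ldots, t_q$ be the branch points. There are generators $\gamma_1, \ldots, \gamma_q$ of $G$ with product $1$ such that the stabilisers of the points over $t_i$ are the conjugates of $\langle \gamma_i \rangle$. The orders $(r_1, \ldots, r_q)$ of the $\gamma_i$ form the signature of $G$.
\begin{itemize}
\item[(a)] Every such generating system arises from a curve. If $q=3$, it determines the curve and the action.
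\item[(b)] $2g(X)-2=|G|\,T_G$, where $T_G=-2+\sum_i (1-1/r_i)$.
\item[(c)] A subgroup $H$ of index $N$ has $X/H \cong \PP$ if and only if the $\gamma_i$ have $(q-2)N+2$ cycles in total on $G/H$.
\item[(d)] A subgroup $1 \ne P \subset \langle \gamma_i \rangle$ has $|N_G(P)|/r_i$ fixed points over $t_i$.
\item[(e)] If the signature is $(2, 4, 4)$ or $(2, 3, 6)$, then $G=(\mathcal{O}/I) \rtimes \mathcal{O}^\times$ acting on $\mathbb{C}/I$, where $I$ is a non-zero ideal of $\mathcal{O}=\ZZ[i]$ or $\ZZ[\omega]$ respectively.
\end{itemize}
\end{fact}

\begin{fact} \label{castelnuovo}
Two $e$-gonal groups with trivial intersection map $X$ birationally onto a curve of bidegree $(e, e)$ in $\PP \times \PP$. Hence $g(X) \le (e-1)^2$, with equality only if this curve is smooth. In particular, a $2$-gonal group is central if $g(X) \ge 2$.
\end{fact}

\begin{fact}[Greenberg \cite{greenberg}, Singerman \cite{singerman}] \label{maximal}
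For a hyperbolic signature of genus zero with at least five periods, a general Fuchsian group is not properly contained in another. Hence $\Aut(X)=G$ in Fact \ref{existence} if $g(X) \ge 2$, $q \ge 5$ and the $t_i$ are general.
\end{fact}

An $n$-gonal group is generated by its point stabilisers, so each of its Sylow subgroups has a fixed point.

\begin{lemma} \label{pencils}
\begin{itemize}
\item[(a)] An automorphism outside an $e$-gonal group $A$ has at most $2e$ fixed points.
\item[(b)] If $e \ge 3$ and $g(X)=(e-1)^2$, then $X$ does not have three $e$-gonal groups with pairwise trivial intersections.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\theta \notin A$, and let $x$ be a coordinate on $X/A$ which is finite at the fixed points of $\theta$. The non-zero function $x-x \circ \theta$ has degree at most $2e$ and vanishes at these points.

(b) Two of the groups embed $X$ in $\PP \times \PP$, and the canonical divisors are cut out by curves of bidegree $(e-2, e-2)$. A general orbit $Q_1, \ldots, Q_e$ of the third group has distinct first coordinates and distinct second coordinates. By Riemann--Roch, a canonical divisor through $Q_1, \ldots, Q_{e-1}$ contains $Q_e$. The vertical lines through $Q_1, \ldots, Q_{e-2}$, with a multiple of the horizontal line through $Q_{e-1}$, contradict this.
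\end{proof}

\begin{lemma} \label{closure}
In Fact \ref{existence}, let $A \subset G$ be $n$-gonal with normal closure $M$. Let $\alpha_i$ be the order of the subgroup of $\langle \gamma_i \rangle$ generated by the elements that are conjugate into $A$. Then $n=\lcm(\alpha_1, \ldots, \alpha_q)$ and
$$ G/M=\langle \gamma_1, \ldots, \gamma_q \mid \gamma_i^{r_i/\alpha_i}=1, \ \gamma_1 \cdots \gamma_q=1 \rangle. $$
In particular, $\alpha_i<r_i$ for at most three indices, and for at most two if $G/M$ is cyclic.
\end{lemma}

\begin{proof}
The first claim holds because the Sylow subgroups of $A$ have fixed points. The preimage of $A$ in $\pi_1(\PP \setminus \{t_1, \ldots, t_q\})$ is the fundamental group of a punctured sphere, so it is generated by loops around punctures. Its normal closure is therefore normally generated by those powers of the standard loops whose images in $G$ are conjugate into $A$. This gives the presentation. Such a group is non-cyclic if it has three periods larger than one, and infinite if it has four.
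\end{proof}

The next lemma is a version of the familiar characterisation of power maps and Chebyshev polynomials.

\begin{lemma} \label{affine}
Let $K$ and $B$ be cyclic, and let $K \rtimes B$ act on $X$ with three branch points and $X/B \cong \PP$. Assume that $K=\langle \gamma_1 \rangle$. Then $\gamma_2$ or $\gamma_3$ is conjugate into $B$, and a generator of $B$ acts on $K$ by $\pm 1$.
\end{lemma}

\begin{proof}
Identify the cosets of $B$ with $\ZZ/v$, where $v=|K|$. Then $\gamma_2, \gamma_3$ are affine maps with multipliers $\tau, \tau^{-1}$, and they have $v+1$ cycles in total. So one of them has a fixed point. Let $d=\gcd(\tau-1, v)$.

If $d=1$, each has at most $(v+1)/2$ cycles, so both are involutions. If $d \ge 2$, the one with a fixed point has $d$ fixed points and is trivial modulo $d$. The other is then a $d$-cycle modulo $d$. Thus $v+1 \le (v+d)/2+v/d$, that is, $(d-2)(v/d-1) \le 0$. Either $d=v$ and $\tau=1$, or $d=2$ and both maps are involutions. Two involutions invert their product, so in that case $\tau=-1$.
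\end{proof}

We call a pair $(A, B)$ of $n$-gonal groups, $n \ge 2$, {\it reduced} if $G=\langle A, B \rangle$ is finite and
$$ A \cap B^\theta=1, \qquad \langle A, B^\theta \rangle=G \qquad \mbox{for all } \theta \in G. $$
In Theorem \ref{pairs}, choose $B$ among its conjugates containing $Z$ so that $\langle A, B \rangle$ is minimal. Since $Z$ is central in $\langle A, B \rangle$, the pair $(A/Z, B/Z)$ on $Y$ is then reduced. So it suffices to classify reduced pairs.

The pairs (I)--(V) are reduced, because the two groups meet trivially and their product is a group. In (VI), $Y$ is the $(\ZZ/3)^3$-covering of the line $t=x^3$ branched at $0, \infty, \pm 1$. The group $\langle a, b \rangle$, of order $108$, consists of all lifts of the Klein group $\langle 1/t, -t \rangle$. The conjugates of $\langle a^2 \rangle$ and $\langle b^2 \rangle$ are the inertia groups over $\pm 1$ and over $0, \infty$ respectively, so this pair is reduced too. Here $z/(x+1)$ is a coordinate on $Y/\langle a \rangle$, and a lift of $t \mapsto (t+1)/(t-1)$ interchanges the classes of the two groups.

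\begin{example} \label{ex double}
Let $G_0$ be either the dihedral group of order $8$ acting on $Y_0=\PP$ with signature $(2, 2, 4)$, or the group of order $32$ and signature $(4, 4, 2)$ acting on $Y_0=\mathbb{C}/(1+i)^3\ZZ[i]$. For $j=1, 2$, the fibre over $t_{3-j}$ consists of two free $\langle \gamma_j \rangle$-orbits. Let $W_j$ be the double covering of $Y_0/\langle \gamma_j \rangle \cong \PP$ branched at these two orbits, and let $Y_j$ be its pull-back to $Y_0$.

The group $G_0$ preserves the branch divisor of $Y_j \rightarrow Y_0$. It also preserves the defining line bundle: in the second case this bundle is $\gamma_j$-invariant of degree four, and the translations in $G_0$ are $4$-torsion. So $G_0$ lifts to $Y=Y_1 \times_{Y_0} Y_2$. The Galois group of $Y \rightarrow W_j \cong \PP$ is the stabiliser of a point over $t_j$, hence cyclic. These two groups have distinct central involutions and generate a $2$-group, so they form a reduced pair. We get $(m, g(Y))=(4, 5)$ and $(8, 17)$.
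\end{example}

\begin{example} \label{ex nine}
The group
$$ W=\langle \xi, \eta \mid \xi^4=\eta^8=(\xi\eta)^2=[\xi, \eta^2]=1 \rangle $$
has order $32$ and acts on $x^4+y^4=1$ by $\xi=(ix, y)$, $\xi\eta=(y, x)$. By Fact \ref{existence} (e), $W/\langle \eta^4 \rangle$ has an automorphism interchanging $\xi$ and $\eta$. Hence $a=(\xi, \eta)$ and $b=(\eta, \xi)$ generate a subgroup of $W \times W$ of order $64$. Let $Y$ be the curve of genus $9$ given by the generators $a, b, (ab)^{-1}$. Both $Y/\langle a \rangle$ and $Y/\langle b \rangle$ are the quotient of the Fermat quartic by $\xi$. Since $a^4 \ne b^4$ are central, the pair is reduced, with $m=8$.
\end{example}

\section{Proof of Theorem \ref{pairs}: The case of a normal subgroup} \label{normal}

Throughout this section and the next, $(A, B)$ is a reduced pair of order $n$ on $X$ and $G=\langle A, B \rangle$. We show that it appears in Theorem \ref{pairs} with $m=n$, and we freely replace $A$ and $B$ by conjugates in $G$.

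Every double coset $A\theta B$ has $n^2$ elements, so $|G|=cn^2$ for an integer $c$. Put $N=[G:A]=cn$. If $n$ is a power of a prime $p$, then $G$ is a $p$-group by Sylow's theorem. In a finite subgroup of $PGL(2, \mathbb{C})$, cyclic subgroups of the same order $n \ge 3$ are conjugate. In genus one, $n \in \{2, 3, 4, 6\}$, and the $6$-gonal subgroups of a finite group are conjugate. So the case $g(X) \le 1$ is type (0), and we assume $g(X) \ge 2$ from now on.

Define $\alpha_i$ and $\beta_i$ for $A$ and $B$ as in Lemma \ref{closure}. They are coprime, because no non-trivial element is conjugate into both groups. The group $G/M$ is generated by the image of $B$, so $\alpha_i<r_i$ for at most two indices, and the same holds for $\beta_i$. After numbering the branch points suitably, one of the following holds:
\begin{align*}
q=4: & \quad r_1=\alpha_1, \ r_2=\alpha_2, \ r_3=\beta_3, \ r_4=\beta_4, \quad n=\lcm(r_1, r_2)=\lcm(r_3, r_4); \\
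q=3: & \quad r_1=\alpha_1, \ r_2=\beta_2, \quad n=\lcm(r_1, \alpha_3)=\lcm(r_2, \beta_3).
\end{align*}

Let $K$ and $L$ be the cores of $A$ and $B$ in $G$. Put $\bar G=G/K$, $\bar A=A/K$, $\bar X=X/K$ and $e=|\bar A|$. For $1 \ne \theta \in \bar G$ conjugate into $\bar A$, let $\nu(\theta) \ge 2$ be the number of conjugates of $\langle \theta \rangle$. Since $\bar A$ is cyclic, $\theta$ fixes the proportion $1/\nu(\theta)$ of the points of $G/A$. The other non-trivial elements of $\bar G$ fix no point. If $\nu(\theta)=2$, then the normaliser of $\langle \theta \rangle$ is the unique subgroup of index two containing $M$.

Let $N\mu(\gamma)$ be the number of cycles of $\gamma$ on $G/A$. Thus $\mu(\gamma)$ is the average, over $\langle \gamma \rangle$, of the proportion of fixed points. By Fact \ref{existence} (c),
\begin{equation} \label{cycles}
\mu(\gamma_1)+\cdots+\mu(\gamma_q)=q-2+\frac{2}{N}.
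\end{equation}
We write $\mu'$ for the corresponding function attached to $B$.

\begin{lemma} \label{inequality}
Assume that $r_i=\alpha_i$ and that $\bar\gamma_i \in \bar G$ has order $\rho \ge 2$. Let $\nu$ be the least value of $\nu(\theta)$ for $1 \ne \theta \in \langle \bar\gamma_i \rangle$ conjugate into $\bar A$. Then
$$ 1-\mu(\gamma_i) \ge \Big(1-\frac{1}{\rho}\Big)\Big(1-\frac{1}{\nu}\Big), \qquad \frac{2}{N} \ge \frac{1}{\rho\nu}, $$
and hence
$$ 1-\mu(\gamma_i)+\frac{2}{N} \ge \frac{1}{2}+\frac{1}{2}\Big(1-\frac{2}{\rho}\Big)\Big(1-\frac{2}{\nu}\Big). $$
The last inequality is strict if $\rho=e \ge 3$ and $\nu \ge 3$.
\end{lemma}

\begin{proof}
The first inequality is immediate. An element $\theta$ with $\nu(\theta)=\nu$ has $eN/(\rho\nu)$ fixed points on $\bar X$ over $t_i$. Some conjugate of $\theta$ lies outside $\bar A$, so Lemma \ref{pencils} (a) gives the second inequality. The third is their sum.

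Suppose that equality holds and $\rho=e \ge 3$. Then $\langle \bar\gamma_i \rangle$ is conjugate to $\bar A$, and all non-trivial subgroups of $\bar A$ have the same normaliser. So distinct conjugates of $\bar A$ meet trivially. Every non-trivial element of $\bar A$ has exactly $2e$ fixed points, so $g(\bar X)=(e-1)^2$. By Lemma \ref{pencils} (b), $\nu=2$.
\end{proof}

{\it Case 1: $q=4$.} We show that both groups are normal. Here $n \ge 3$, and (\ref{cycles}) reads
$$ (1-\mu(\gamma_1))+(1-\mu(\gamma_2))+\frac{2}{N}=\frac{1}{r_3}+\frac{1}{r_4} \le \frac{5}{6}. $$
Assume that $\gamma_1, \gamma_2 \notin K$. By Lemma \ref{inequality}, $1-\mu(\gamma_i) \le 1/3$ for $i=1, 2$. If $\bar\gamma_i$ had order at least three, we would have $\nu=2$ and $\{r_3, r_4\}=\{2, 3\}$. This is impossible, since then $G=M$. So $e=2$, and $\bar G$ has signature $(2, 2, r_3, r_4)$. Then $g(\bar X) \ge 2$ and $\bar A$ is central, a contradiction.

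Thus one of $\gamma_1, \gamma_2$ lies in $K$, and likewise one of $\gamma_3, \gamma_4$ lies in $L$. The group $G/KL$ is then cyclic, generated by either of the two remaining $\gamma_i$. Hence $G=AL=BK$. As $|G| \ge n^2$, we obtain $K=A$, $L=B$ and $G=A \times B$.

Whenever $G=A \times B$, we can choose coordinates $x$ on $X/A$ and $y$ on $X/B$ such that $x^n$ and $y^n$ are both coordinates on $X/G$. The two coverings of $X/G$ are different, so we may arrange that $x=0$ and $y=0$ lie over branch points of one covering only. After scaling, $y^n=(1-x^n)/(1+\lambda x^n)$. This is type (I).

{\it Case 2: $q=3$ and $A$ is normal.} Then $G=A \rtimes B$. If $\tau^n \equiv 1 \pmod n$, then $1+\tau+\cdots+\tau^{n-1} \equiv 0 \pmod n$, so $G$ has exponent $n$. The cyclic covering $X/A \rightarrow X/G$ is totally ramified over $t_2$ and $t_3$. Hence $r_2=r_3=n$, $\alpha_3=1$ and $A=\langle \gamma_1 \rangle$. By Lemma \ref{affine}, we may assume that $B=\langle \gamma_2 \rangle$ and $\gamma_2\gamma_1\gamma_2^{-1}=\gamma_1^{\pm 1}$. The sign $+$ gives type (I). For the sign $-$, the integer $n$ is even and the generating system is uniquely determined. By Fact \ref{existence} (a), the pair is of type (II).

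\section{Proof of Theorem \ref{pairs}: The remaining case}

We now assume that $q=3$ and that neither $A$ nor $B$ is normal. Then $\bar G$ is not cyclic, so no $\gamma_i$ lies in $K$. Likewise no $\gamma_i$ lies in $L$. Two observations are used repeatedly.

\begin{itemize}
\item[(P1)] {\it The branch points of $X \rightarrow \bar X$ form at most two $B$-orbits.} This is Lemma \ref{closure} applied to $B \subset KB$.
\item[(P2)] {\it If $n$ is even and $G$ has a normal $2$-complement, then $r_1$ and $r_2$ are divisible by the $2$-part of $n$, and the $2$-part of $\gamma_3$ is conjugate into neither $A$ nor $B$.} Indeed, the Sylow $2$-subgroup of $G$ is not cyclic. So $G$ maps onto a Klein group, in which $A$ and $B$ have distinct images of order two. These images are generated by $\gamma_1$ and $\gamma_2$, and $\gamma_3$ maps to the third involution.
\end{itemize}
In particular, if $G$ is a $2$-group, we may take $A=\langle \gamma_1 \rangle$ and $B=\langle \gamma_2 \rangle$.

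Put $s=r_3/\alpha_3$, and let $\sigma$ be the order of $\bar\gamma_3^{\,s}$. Define $s'$ and $\sigma'$ in the same way for $B$. The element $\gamma_3$ generates $G/M$, so no $\theta \in \langle \bar\gamma_3 \rangle$ has $\nu(\theta)=2$. Hence (\ref{cycles}) and Lemma \ref{inequality} give
\begin{equation} \label{half}
\frac{1}{2} \le \frac{1}{r_2}+\frac{\sigma+2}{3s\sigma}, \qquad \frac{1}{2} \le \frac{1}{r_1}+\frac{\sigma'+2}{3s'\sigma'}.
\end{equation}

We claim that $\sigma=1$ or $\sigma'=1$. Note that $\sigma \mid \alpha_3$, $\alpha_3 \mid r_2$ and $\alpha_3 \mid s'$, and symmetrically for $\beta_3$. Suppose $\sigma, \sigma' \ge 2$, and say $\beta_3$ is odd. The second inequality gives $r_1 \le 4$, so $r_1=\beta_3=3$. It then gives $s' \le 3$, so $s'=\alpha_3=2$ and $r_3=6$. Now the first inequality gives $r_2=2$. Thus $g(X)=1$, a contradiction.

\begin{proposition} \label{one side}
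If $\sigma=1$, then one of the following holds.
\begin{itemize}
\item[(D)] $c=1$, $e=2$, $n \ge 4$, $r_2=n$, $s=2$ and $\beta_3=1$. The group $\bar G$ is dihedral, and $B$ maps onto its rotation group.
\item[(F)] $c=1$, $n=2e \ge 6$ and $\{r_2, s\}=\{2, n\}$. The group $\bar G$ has a subgroup $\bar A \times \bar A'$ of index two, where $\bar A'$ is conjugate to $\bar A$, and $B^2$ maps onto a central subgroup of $\bar G$.
\item[(E)] $c=2$, $|K|=2$, $\alpha_3=\beta_3=1$, and $G$ has signature $(4, 4, 4)$ with $n=4$, or $(8, 8, 2)$ with $n=8$.
\item[(S)] $c=3$, and the pair is of type {\rm (VI)}.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\{r_2, s\}=\{u, \ell\}$ with $u \le \ell$. The group $\bar G$ has order $eN$ and signature $(e, r_2, s)$, and $e \mid n \mid \lcm(u, \ell)$. The fibre of $\bar X$ over $t_1$ consists of $c$ free $B$-orbits. By (\ref{cycles}) and Lemma \ref{inequality},
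\begin{equation} \label{main}
\frac{1}{u}+\frac{1}{\ell}=1-\mu(\gamma_1)+\frac{2}{N} \ge \frac{1}{2}+\frac{1}{2}\Big(1-\frac{2}{e}\Big)\Big(1-\frac{2}{\nu}\Big).
\end{equation}

{\it Case 1: $g(\bar X)=0$.} Since $K \ne 1$, we have $n \ge 4$. The group $\bar G$ contains an element of order $n$, and it has prime power order if $n$ is a prime power. So $\bar G$ is dihedral, $B$ consists of rotations, and $\bar A$ is generated by a reflection. As these generate $\bar G$, we get (D).

{\it Case 2: $g(\bar X)=1$.} Since $K \ne 1$, we have $n=4$ or $6$. By Fact \ref{existence} (e), $\bar G=\Lambda \rtimes B$, where $\Lambda$ is a group of $ec$ translations.

Let $n=4$. Then $e=2$, and $c \ge 2$ because $\bar G$ is not abelian. By (P2), $K \subset \langle \gamma_1 \rangle$, so (P1) gives $c=2$ and $\alpha_3=1$. In $(\ZZ[i]/2) \rtimes \langle i \rangle$, the elements $\bar\gamma_2^2$ and $\bar\gamma_3^2$ are distinct and central. So $\beta_3=1$, and we get (E).

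Let $n=6$, so that $e=2$ or $3$. The product of $B$ with the Sylow $e$-subgroup of $\Lambda$ contains a conjugate of $\bar A$. Hence $\Lambda$ is an $e$-group.

If $e=3$ and $c=1$, we get (F). If $e=3$ and $c \ge 3$, then $|\Lambda| \ge 9$, and each of the three special fibres of $\bar X$ contains at least three $B$-orbits. As $K$ has a fixed point, this contradicts (P1).

If $e=2$, then $c \ge 2$, because $|\Lambda|$ is a power of $4$. The group $K$ has order three, and it is central because $[G:M]=\gcd(3, 6)$ is odd. The Sylow $3$-subgroup of $G$ is non-cyclic of order nine, and $3 \mid s$, so $\alpha_3=1$. Hence $K \subset \langle \gamma_1 \rangle$, and $c=2$ by (P1). The cyclic triple covering $X/B \rightarrow \bar X/B$ is then branched at two points. The two local monodromies are equal, because $K$ is central and $G$ is transitive on the fibre over $t_1$. This contradicts $X/B \cong \PP$.

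{\it Case 3: $g(\bar X) \ge 2$ and $\nu \ge 3$.} We show that this case does not occur. By Fact \ref{castelnuovo}, $e \ge 3$. If $e=3$, then $\bar A$ has $[N_{\bar G}(\bar A):\bar A]$ fixed points. This number is divisible by $3$, since $9$ divides $|\bar G|$. It also equals $g(\bar X)+2$ and is at most $6$. So $g(\bar X)=4$, contrary to Lemma \ref{pencils} (b).

Let $e \ge 4$. The inequality (\ref{main}) is strict, so $1/u+1/\ell>7/12$. Since $e \mid \lcm(u, \ell)$, this forces $u=2$, and then $\ell<6e/(e-2)$. With $g(\bar X) \ge 2$, this leaves
$$ (e, \ell)=(4, 8), \ (5, 5), \ (6, 6), \ (7, 7), \ (10, 5). $$
By (\ref{main}), $\nu \le 5$ in the second case and $\nu=3$ in the others.

The case $(4, 8)$ is impossible, as $G$ is then a $2$-group. If $\ell$ is prime, then $\bar G$ has no transitive action of degree $\nu$ with $3 \le \nu<\ell$, since it is generated by elements of orders $2$ and $\ell$. This excludes $(7, 7)$ and $(10, 5)$. For $(5, 5)$ it gives $\nu=5$ and $\mu(\gamma_1)=9/25$, so that $N=100/3$, which is absurd.

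Finally let $(e, \ell)=(6, 6)$, so $K=1$ and $[G:M]=2$. Let $A_j \subset A$ be the subgroup of order $j$, and let $\nu_j$ be the number of its conjugates. Then $\min(\nu_2, \nu_3)=3$, and $\nu_6$ is a multiple of $\nu_2$ and $\nu_3$. From (\ref{main}) and $2/N \ge 1/18$ we get
$$ \frac{1}{\nu_2}+\frac{2}{\nu_3}+\frac{2}{\nu_6} \ge \frac{4}{3}. $$
This forces $\nu_3=3$ and $\nu_6 \le 6$. The group $A$ acts non-trivially on the conjugates $A_3, P, P'$ of $A_3$, since $[G:M]=2$. Hence $A_2$ interchanges $P$ and $P'$, while $A_3$ and its conjugates act trivially. So $P$ normalises $A_3$ but does not normalise $A$. Therefore $\nu_6 \ge 9$, a contradiction.

{\it Case 4: $g(\bar X) \ge 2$ and $\nu=2$.} Again $e \ge 3$. Now $u$ and $\ell$ are even, so $u=2$ or $u=\ell=4$ by (\ref{main}). Let $H \supset \bar A$ be the subgroup of index two in $\bar G$. It has signature $(e, e, u/2, \ell/2)$, where periods $1$ are omitted. Let $D \ne 1$ be the core of $\bar A$ in $H$, and let $D'$ be its other conjugate. Then $\bar A \cap D'=1$, because $\bar A$ has trivial core in $\bar G$. Put $d=|D|$ and $j=e/d$.

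{\it Case 4a: $j \ge 2$.} Let $\theta \in \langle \bar\gamma_1 \rangle$ be conjugate into $\bar A$, of order not dividing $d$. Then $\nu(\theta) \ge 3$. Unless the order of $\theta$ is prime to $d$, its normaliser lies in $H$, so $\nu(\theta) \ge 4$. At most $j-1$ non-trivial elements have order prime to $d$. Hence
$$ e\mu(\gamma_1) \le 1+\frac{d-1}{2}+\frac{e-d}{4}+\frac{j-1}{12}. $$
With $2/N \ge 1/(2e)$, the equality in (\ref{main}) gives
$$ \frac{1}{u}+\frac{1}{\ell} \ge \frac{3}{4}-\frac{d}{4e}-\frac{j-1}{12e}>\frac{7}{12}. $$
So $u=2$, $\ell \le 10$ and $e \mid \ell$. Using $\ell \ge e$, we also get $(j-1)(3d-1) \le 12$. Thus
$$ (e, \ell, d)=(8, 8, 4), \ (6, 6, 2), \ (4, 8, 2), \ (6, 6, 3). $$
In each case $d$ is a prime power. So $D$ fixes the fibre over one of the two points of $\bar X/H$ above $t_1$, and $D'$ fixes the fibre over the other. Hence $H/D$ has signature $(j, e, \ell/2)$, and it contains the non-normal $j$-gonal group $\bar A/D$.

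For $(8, 8, 4)$ the signature is $(2, 8, 4)$, contrary to Fact \ref{castelnuovo}.

For $(6, 6, 2)$ the signature is $(3, 6, 3)$. The curve $\bar X/D$ has genus at most four and $9$ divides $|H/D|$, so its genus is four by Fact \ref{existence} (b). By Lemma \ref{pencils} (b), $\bar A/D$ has exactly two conjugates. This is impossible, as $H/D$ is generated by elements of order three.

For $(4, 8, 2)$, $G$ is a $2$-group. By (P2), $r_1=r_2=n=8$, so $s=2$ and $|K|=2$. Since $\mu(\gamma_1) \le 1/2$ and $2/N \ge 1/8$, (\ref{main}) gives $N=16$, that is, $c=2$. By (P1), $\alpha_3=1$, and then $\beta_3=1$ by (P2). We get (E).

For $(6, 6, 3)$, we have $n=6$ and $K=1$. The group $H/DD'$ is generated by two involutions whose product has order $1$ or $3$. In the first case, an involution of $H$ centralises both $D$ and $D'$. Then $H$ is abelian, contrary to $j=2$. So $|G|=108$, and the Sylow $3$-subgroup $V$ is normal in $G$. Its normal subgroups $D, D'$ are central, so $V$ is abelian.

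The quotient $G/V$ has signature $(2, 2, 2)$, so $V \cong (\ZZ/3)^3$ has signature $(3, 3, 3, 3)$. Its branch points are the fixed points of two commuting involutions of $X/V$, and we may take them to be $0, \infty, \pm 1$. Thus $X$ and $G$ are as in (VI). The subgroups of order three of $A$ and $B$ are non-conjugate point stabilisers in $V$. Their centralisers have order $54$, so they determine $A$ and $B$ up to conjugacy. We get (S).

{\it Case 4b: $D=\bar A$.} Write $\bar A'=D'$. This cyclic group acts faithfully on $\bar X/\bar A \cong \PP$. Let $Q \in \bar X$ be fixed by a non-trivial element of $\bar A'$. Then $Q$ lies over $t_1$, and its image in $\bar X/\bar A$ is fixed by all of $\bar A'$. So the stabiliser $H_Q$, of order $e$, meets $\bar A$ trivially. Each Sylow subgroup of $H_Q$ lies in $\bar A$ or $\bar A'$, hence $H_Q=\bar A'$. Therefore $H/\bar A$ acts on $\PP$ with signature $(e, u/2, \ell/2)$.

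Suppose $u=\ell=4$. Then $e=n=4$, $K=1$ and $H/A$ is dihedral. The element $\gamma_2^2$ inverts $A'$. Since $\gamma_2$ interchanges $A$ and $A'$, it inverts $A$ as well. So $\gamma_2^2$ has at least four conjugates, and $L=1$. Lemma \ref{inequality} for $B=\langle \gamma_2 \rangle$ gives $1/4+\mu'(\gamma_3) \ge 5/8$. But $\gamma_3$ is not conjugate into $B$ by (P2), so $\mu'(\gamma_3) \le 5/16$. This is a contradiction.

Hence $u=2$, $\ell=2e$, $H=\bar A \times \bar A'$ and $n \in \{e, 2e\}$. Let $\gamma$ be the generator of order $2e$ among $\bar\gamma_2, \bar\gamma_3$. The group $U=\langle \gamma^2 \rangle$ is central in $\bar G$, and its non-trivial elements have $e$ fixed points each. Identify $B$ with its image in $\bar G$. Each Sylow subgroup of $B$ has a fixed point over $t_2$ or $t_3$, and the Sylow $2$-subgroup is not contained in $H$. So $B^2=B \cap H \subset U$, and the $2$-part of $n$ is either $2$ or that of $2e$.

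If $n=2e$, we get (F). If $n=e$, then $e \equiv 2 \pmod 4$, and the involution is the only element of $B \setminus H$ which can have fixed points. The Hurwitz formula for $B$ and Lemma \ref{pencils} (a) give
$$ e^2-3e=2g(\bar X)-2 \le -2e+(e/2-1)e+2e. $$
So $e \le 4$, which is impossible.
\end{proof}

We may assume that $\sigma=1$. It remains to identify the pair in cases (D), (F) and (E).

{\it The case} (D). Here $\sigma'=1$ and $s'=r_3$, so $1/r_1+1/r_3 \ge 1/2$ by (\ref{half}). Both $r_1$ and $r_3=2\alpha_3$ are even, $\alpha_3$ divides $|K|=n/2$, and $n=\lcm(r_1, \alpha_3)$.

If $r_1=r_3=4$, then $n=4$ and $\gamma_1^2=\gamma_3^2$ is central. Then $\gamma_1$ inverts $\gamma_2$, and $B$ is normal, a contradiction. Hence $(r_1, r_3)=(n, 2)$, or $(r_1, r_3)=(2, n)$ with $n/2$ odd. Since $g(X) \ge 2$, we have $n \ge 6$.

Let $a$ be the element of order $n$ among $\gamma_1, \gamma_3$, and let $b=\gamma_2$. Then $K=\langle a^2 \rangle$. The subgroup $KB$, of index two, has three branch points. Its stabilisers are $K$ and two $G$-conjugates of $\langle b \rangle$. By Lemma \ref{affine}, we may take $B=\langle b \rangle$, and
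$$ G=\langle a, b \mid a^n=b^n=(ab)^2=1, \ ba^2b^{-1}=a^{2\tau} \rangle, \qquad \tau=\pm 1, $$
because the group so presented has order at most $n^2$. We may also take $A=K\langle \gamma_1 \rangle$. If $r_1=2$, then $\tau=1$, as $A$ is cyclic. So there are at most three possibilities for each $n$, by Fact \ref{existence} (a). They are realised by (III) for $\tau=-1$, by (IV) for $\tau=1$ and $r_1=n$, and by (V) for $r_1=2$.

{\it The case} (F). Here $K$ is central of order two, so $G$ has a normal $2$-complement. The subgroup $K \times B^2$ is normal, hence $B^4 \subset L$. By (P2), $K \subset \langle \gamma_1 \rangle$. The other two special fibres of $\bar X$ have $e$ and $e^2$ points, and $B^2$ acts trivially on the first. So each contains at least two $B$-orbits, and $\alpha_3=1$ by (P1). Thus $\{r_2, r_3\}=\{2, n\}$.

By (P2), $4 \nmid r_3$ and $\beta_3$ is odd. As $B^4 \subset L$, it follows that $\sigma'=1$. So Proposition \ref{one side} applies to $B$, with $c=1$. If $B$ is in case (D), we are done. Otherwise $|L|=2$, and $B^4 \subset L$ forces $n=8$. Then $G$ has signature $(8, 8, 2)$, and both $G/K$ and $G/L$ are the group $W$ of Example \ref{ex nine}. The embedding $G \subset G/K \times G/L$ sends $\gamma_1$ to $(\xi, \eta)$ and $\gamma_2$ to $(\eta, \xi)$. So the pair is that of Example \ref{ex nine}.

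{\it The case} (E). Here $\sigma'=1$ and $c=2$, so $B$ is also in case (E), and $|L|=2$. The group $G/KL$ has order $8$ and is generated by two involutions, or it has order $32$ and signature $(4, 4, 2)$. So $X/KL$ is the curve $Y_0$ of Example \ref{ex double}. The double covering $X/A \rightarrow X/AL$ is branched at the two points over $t_2$. It is branched nowhere else, because $X/A \cong \PP$. Its pull-back to $Y_0$ is $X/K$. Hence $X/K=Y_1$, and similarly $X/L=Y_2$. The pair is that of Example \ref{ex double}.

Finally, let $(A, B)$ be any reduced pair on a curve $Y$, generating $G$. Take a prime $p \nmid |G|$, and form the fibre product of $Y \rightarrow Y/G$ with a cyclic covering of degree $p$ having three new branch points. By Fact \ref{maximal}, for general branch points the resulting curve has automorphism group $G \times \ZZ/p$. The groups $A \times \ZZ/p$ and $B \times \ZZ/p$ show that every type occurs. This proves Theorem \ref{pairs}. \qed

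\section{Proof of Theorem \ref{count}}

We prove the upper bounds for every finite group $G \subset \Aut(X)$, in any genus, by induction on $n$. For an $n$-gonal group $A$, we write $A_o$ for its subgroup of largest odd order and $A_{(2)}$ for its Sylow $2$-subgroup. If $A$ and $B$ are not conjugate in $G$, we call any number $m$ arising from Theorem \ref{pairs} an {\it index} of $(A, B)$.

\begin{lemma} \label{odd part}
Let $m$ and $m'$ be indices of $(A, B)$ and $(A, C)$. If neither is a power of two, then they have the same odd part.
\end{lemma}

\begin{proof}
Let $A^*=A^2$ if $X/A^2 \cong \PP$, and $A^*=A$ otherwise. The group $R=N_G(A^*)/A^*$ acts on $X/A^* \cong \PP$. For an odd prime $p \mid m$, it preserves the branch locus $S_p$ of the subcovering of degree $p$ of $X \rightarrow X/A^*$.

We claim that $R$ contains a cyclic group, whose order $w$ has the same odd part as $m$, for which $S_p$ consists of one or two free orbits. Such a group can be read off from Theorem \ref{pairs}, for each member of the pair.
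\begin{itemize}
\item In (0), $m=3$ and $S_3$ has three points. The normaliser of $\langle a \rangle$ in the $3$-group $\langle a, b \rangle$ permutes them cyclically. The same holds for $b$.
\item For the first member in (I)--(V), use $b$ acting on the $x$-line.
\item For the second member, use $a$ acting on the $y$-line in (I)--(III), and $a^2$ acting on the $y$-line in (IV) and (V).
\item In (VI), use $z \mapsto \omega z$ acting on the line with coordinate $z/(x+1)$. The cube of this coordinate is $1/4$ or $-2$ on $S_3$. The second member is symmetric.
\end{itemize}
Each of these lines is $X/A$ or $X/A^2$. If it is $X/A$ while $A^*=A^2 \ne A$, take the preimage of the cyclic group in $R$. This preimage is abelian of order at least six, hence cyclic, and it has the required property.

Let $w'$ be obtained from $m'$ in the same way. If $R$ is cyclic or dihedral, the two cyclic groups have the same fixed points. Then $w'$ divides $|S_p|$, so $w' \mid 2w$, and likewise $w \mid 2w'$. Otherwise $w \le 5$ and $|S_p| \le 10$. So $R$ is tetrahedral or octahedral, and $w=w'=3$.
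\end{proof}

If every class of $n$-gonal groups has a member containing a fixed subgroup $Z \ne 1$, we pass to $C_G(Z)/Z$ acting on $X/Z$, and the bound follows by induction. So we assume that there is no such $Z$.

{\it Case 1: all the groups $A_o$ are conjugate.} Then $n$ is a power of two, and every $n$-gonal group has a fixed point. Distinct classes have fixed points over distinct branch points of $G$. For a given $A$, each other class thus gives an index $i$ with $\alpha_i<r_i$. By Lemma \ref{closure}, there are at most four classes.

{\it Case 2: some $A_o$ and $B_o$ are not conjugate.} Among all such pairs, choose $(A, B)$ with an index $m$ as large as possible. Let $C$ be any $n$-gonal group. For some $A_* \in \{A, B\}$, the odd parts of $C$ and $A_*$ are not conjugate. By Lemma \ref{odd part} and the choice of $m$, an index $m'$ of $(A_*, C)$ divides $m$ and has the same odd part. So $C$ has a conjugate containing $A \cap B$, and therefore $m=n$.

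We may thus assume that $X$, $A$, $B$ are of one of the types (0)--(VI). Put $G_1=\langle A, B \rangle$, and let $k \ge 3$ be the odd part of $n$.

We have $T_G \le T_{G_1} \le 2-4/n$. If $G$ has four branch points of order at least $n$, then equality holds and $G=G_1$ is of type (I). In this group only $A$ and $B$ have fixed points among the $n$-gonal groups. So in any case {\it at most three classes have a fixed point}.

Every group listed in (0)--(VI) has a fixed point, except for the first group in (V). If $m'$ has the same prime divisors as $n$, a fixed point of the image of $C$ lifts to a fixed point of $C$. This proves the bound for odd $n$.

Let $n$ be even, and suppose that $C$ has no fixed point. Then either $m'=k$, or $m'=2k$ and $(C, A_*)$ is of type (V) in this order. In both cases the subcovering of degree $k$ of $X \rightarrow X/A_*$ has the form
\begin{equation} \label{subcover}
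y^k=(1-x^k)/(1+\lambda x^k),
\end{equation}
with $\lambda=0$ in the second case. So it has either $k$ branch points with equal exponents, or $2k$ branch points with exponents of both signs.

If $(A, B)$ is of type (I), the subcovering has $n$ branch points with equal exponents, or $2n$ branch points. So there is no such $C$, and there are at most three classes.

In the other types, $G_1$ has a normal abelian Hall subgroup $V$ of odd order and $2$-power index. The point stabilisers $\langle a \rangle$ and $\langle b \rangle$ have odd parts $A_o$ and $B_o$, so they belong to different branch points of $G$. Hence $T_G \ge 1/2-2/n$. In types (III)--(VI), $G_1$ has signature $(n, n, 2)$, so $G=G_1$. In type (II), $G_1$ has signature $(n, n, n)$, so $[G:G_1] \le 2(n-3)/(n-4) \le 3$. Index three would require the signature $(6, 6, 2)$ for $G$, and then $G_1$ would have a point stabiliser of order two. So $[G:G_1] \le 2$. In all cases $V$ is normal in $G$ and contains $C_o$.

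{\it Type} (II). The subcovering of degree $k$ has $n+1$ branch points for $B$. For $A$, it has $n$ branch points with exponents of both signs. So a group $C$ without fixed points has $A_*=A$ and $m'=k$. After conjugation, $C=C_o \times A_{(2)}$ with $C_o \cap A=1$. The only non-trivial point stabilisers in $V$ are $A_o$ and $B_o$, and each Sylow subgroup of $C_o$ has a fixed point. So $C_o=B_o$. There are at most $3+1$ classes.

In the remaining types we count all classes directly. From now on $C$ is any $n$-gonal group.

{\it Type} (VI). The group $C_o$ has a fixed point, so it is conjugate to $A_o$ or $B_o$. These have centralisers of order $54$, so there are two classes.

{\it Types} (III)--(V). The group $C_{(2)}$ has a fixed point. So we may assume that it is $\langle a \rangle_{(2)}$, or $\langle b \rangle_{(2)}$, or, if $n=2k$, the stabiliser of a point over the branch point of order two. The generator of this last group lies in $ab\langle a^2, b^2 \rangle$. In each case $C_o \subset C_V(C_{(2)})$.

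In type (III) these three centralisers are $A_o$, $B_o$ and $1$, so there are two classes.

In types (IV) and (V), the first and third centralisers equal $A_o$, and give at most one class each. The group $B_{(2)}$ centralises $V$. The bound for odd degree, applied to the abelian group $V$ acting on $X/B_{(2)}$, shows that at most three $n$-gonal groups contain $B_{(2)}$. If $n \ne 2k$, this gives at most $1+3$ classes. If $n=2k$, then $B_{(2)}$ is central, and the distinct conjugates $B$ and $B^a$ are among these three groups. This gives at most $2+2$ classes, and the upper bounds are proved.

{\it Sharpness.} For composite odd $n$, take a prime $p \mid n$ and $G=\langle a \rangle \times \langle t \rangle \cong \ZZ/n \times \ZZ/p$, with the generating system
$$ (at, \ at^{-1}, \ a^{-2}, \ a^p, \ a^{-p}). $$
The quotients by $\langle a \rangle$, $\langle at \rangle$ and $\langle at^{-1} \rangle$ are cyclic coverings of $\PP$ with two branch points, hence rational.

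For even $n \ge 4$, take $G=\langle a \rangle \times \langle t, t' \rangle \cong \ZZ/n \times (\ZZ/2)^2$, with the generating system
$$ (a, \ a^{-1}t', \ at, \ a^{-1}tt', \ a^2, \ a^{-2}). $$
The quotients by $\langle a \rangle$, $\langle at \rangle$, $\langle at' \rangle$ and $\langle att' \rangle$ are Klein coverings of signature $(2, 2, 2)$, hence rational.

By Fact \ref{maximal}, $\Aut(X)=G$ for general branch points. As $G$ is abelian, we obtain three and four classes respectively. \qed

\medskip

The same curves extend the examples of \cite{carvacho, gonzalez-hidalgo} to every possible order.

\begin{corollary}
There exists a curve of genus at least two with two $n$-gonal groups that are conjugate by an orientation-preserving homeomorphism, but not by an automorphism, if and only if $n$ is composite.
\end{corollary}

\begin{proof}
For prime $n$ there is only one class (\cite{gonzalez}). For composite $n$, take the curves above. Consider the automorphism of $G$ given by $t \mapsto t^{-1}$ for odd $n$, and by $a \mapsto at$ for even $n$, with the other generators fixed. It permutes the local monodromies. Since $G$ is abelian, an orientation-preserving homeomorphism of $\PP$ inducing this permutation of the branch points lifts to $X$. The lift interchanges two of the $n$-gonal groups.
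\end{proof}

\end{document}
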